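# A short proof of the strong survival criterion for fake news

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad and Shneer studied fake news chased by its correction on the configuration model. They showed that the fake news reaches a positive fraction of the vertices with positive probability if its Malthusian parameter is the larger of the two, and does not if it is the smaller. We give a short, self-contained proof of both statements by counting paths. It uses no limit theory for first-passage percolation or branching processes, and no renewal theory. It also removes the $D^2\log D$ hypothesis.

## 1. The theorem

### The model

Give vertex $v\in[n]$ a number $d_v\ge1$ of half-edges, with $\ell=\sum_v d_v$ even. The configuration model is the multigraph obtained by pairing the half-edges uniformly at random. Let $D_n$ be the degree of a uniform vertex. We assume

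$$
D_n\xrightarrow{d}D,\qquad \mathbb E D_n^2\to\mathbb E D^2<\infty,\qquad \nu:=\frac{\mathbb E[D(D-1)]}{\mathbb E D}>1. \tag{D}
$$

In particular, $\ell/n\to\mathbb ED$.

Independently of the pairing, the edges receive i.i.d. copies $(F_e,R_e)$ of a random vector $(F,R)\in[0,\infty)^2$. These *weights* are the traversal times of the fake news and the correction. The two coordinates may be arbitrarily dependent.

For $X\in\{F,R\}$, the *Malthusian parameter* $\lambda_X$ is the positive solution of

$$\nu\,\mathbb E e^{-\lambda_X X}=1.$$

As in [1], both parameters are assumed to exist. The function $s\mapsto\nu\,\mathbb Ee^{-sX}$ is strictly decreasing.

All paths are self-avoiding. We write $X(\pi)$ for the total $X$-weight of a path $\pi$, and $\pi_j$ for its first $j$ edges. The least $X$-weight of a $u$–$v$ path is $\operatorname{dist}_X(u,v)$, which is infinite if there is no such path.

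Both pieces of news start from a uniform vertex $U$, the correction after a fixed delay $\Delta\ge0$. The correction spreads without obstruction. A vertex other than the source passes on the fake news only if it hears it before the correction. Thus $v$ is *exposed* if $v=U$, or if there is a path $\pi$ with vertices $U=v_0,\dots,v_k=v$ such that

$$
F(\pi_j)<\Delta+\operatorname{dist}_R(U,v_j)\qquad(1\le j\le k). \tag{1}
$$

Let $N$ be the number of exposed vertices. The fake news *survives strongly* if $\liminf_n\mathbb P(N\ge\eta n)>0$ for some $\eta>0$.

**Theorem.** *Assume (D), and fix $\Delta\ge0$.*

*(a) If $\lambda_F>\lambda_R$, the fake news survives strongly.*

*(b) If $\lambda_F<\lambda_R$, then $\mathbb EN=o(n)$. In particular, the fake news does not survive strongly.*

### Previous work

This is the strong survival theorem of van der Hofstad and Shneer [1, Theorem 8]. They assume in addition that $\mathbb P(D\ge2)=1$ and

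$$\mathbb E[D_n^2\log D_n]\to\mathbb E[D^2\log D]<\infty .$$

Their separate results on weak survival, trees and infinite-variance degrees are not treated here.

To our knowledge, theirs is the only previous proof. Both halves rest on the work of Bhamidi, van der Hofstad and Hooghiemstra [2], who found the limit law of the recentred distance between two typical vertices when the weights have a density. Part (b) is deduced from that limit law. For part (a), the authors of [1] reopen its proof. They carry extra labels through the coupling with continuous-time branching processes and through the Poisson limit for collision edges. They combine this with martingale limits and the key renewal theorem.

### What is new

The proof below replaces all of this, including the input from [2]. Its only tools are the Markov and Cauchy–Schwarz inequalities, the weak law of large numbers, and the maximal inequality for nonnegative supermartingales. It needs neither of the two extra degree assumptions, and the weights may have atoms.

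The main simplification is that we do not follow the fastest route of the fake news. Any family of routes growing at a rate $\gamma\in(\lambda_R,\lambda_F)$ is enough. We spend the slack $\lambda_F-\gamma$ on bounding the degrees and weights along the route, and on charging a positive *toll* for every edge. The toll makes the relevant sums geometric. One second moment estimate, Proposition 2, then serves for both halves of the theorem.

Several ingredients have precedents. Path counts like (3) are standard; see [4, Lemma 5.1]. The change of measure is the classical many-to-one formula [5]. It also appears in [1], as does the distinction between being overtaken along the route and being overtaken from outside it. Daly, Schulte and Shneer [3] study first-passage percolation on Erdős–Rényi graphs through all moments of the number of short paths not crossed by other short paths. Our removal of paths with shortcuts is in the same spirit.

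## 2. Counting paths

Throughout, $n$ is large and $K=\lfloor n^{1/3}\rfloor$. Error terms are uniform in the vertices and paths considered.

A path *avoids* $\pi$ if it shares no edge with $\pi$; it may share vertices. We use the following observation twice.

**Cutting.** Let $\sigma$ be a path with both ends on $\pi$. Cut it at every vertex of $\pi$ that it visits. Each piece joins two distinct vertices of $\pi$, and either is a single edge of $\pi$ or avoids $\pi$. Unless $\sigma$ is a subpath of $\pi$, at least one piece avoids $\pi$.

A *potential path* specifies distinct vertices and the half-edges that would join them in order. For a potential path $\pi$ with at most $K$ edges, let $\mathbb P_\pi$ denote probability conditional on the presence of $\pi$ and on its weights. We allow $\pi=\varnothing$, meaning no conditioning. Under $\mathbb P_\pi$, the weights off $\pi$ are still i.i.d. and independent of the pairing.

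Given $h\le K$ edges, the probability that $k\le K$ further specified pairs of half-edges are all edges is zero if some half-edge is used twice. Otherwise, since $K^2=o(\ell)$, it is

$$
\prod_{i=1}^k\frac1{\ell-2h-2i+1}=(1+o(1))\,\ell^{-k}. \tag{2}
$$

For fixed $M\le\infty$, call a path *$M$-thin* if its interior vertices have degree at most $M$. By (D),

$$
\nu_{n,M}:=\frac1\ell\sum_{w:\,d_w\le M}d_w(d_w-1)\ \longrightarrow\ \nu_M:=\frac{\mathbb E[D(D-1);\,D\le M]}{\mathbb ED},
$$

and $\nu_M\uparrow\nu$ as $M\to\infty$. For $u\ne v$ and $1\le k\le K$,

$$
\mathbb E_\pi\,\#\{M\text{-thin }k\text{-edge paths from }u\text{ to }v\text{ avoiding }\pi\}\le(1+o(1))\,\frac{d_ud_v}{\ell}\,\nu_{n,M}^{\,k-1}. \tag{3}
$$

Indeed, there are $d_ud_v$ choices for the two end half-edges. There are at most $\ell\nu_{n,M}$ choices for each interior vertex together with its ordered pair of half-edges. Now apply (2).

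If $\pi=\varnothing$, $M<\infty$ and $\nu_M>0$, then (3) holds with equality. In this case, requiring distinct vertices excludes at most $KM^2$ choices at each step, and $(1-O(K/n))^K\to1$.

**Lemma 1.** *Let $X\in\{F,R\}$ and $\theta>\lambda_X$. There is a constant $C_0$ such that, for all $u\ne v$, $t\ge0$ and $\pi$ as above,*

$$
\mathbb P_\pi(\text{some path from }u\text{ to }v\text{ avoiding }\pi\text{ has }X\text{-weight}\le t)\le C_0\,d_ud_v\,\frac{e^{\theta t}}n .
$$

*Proof.* Fix $q<1$ with $\nu_{n,\infty}\mathbb Ee^{-\theta X}\le q$ for large $n$. A sum of $k$ independent copies of $X$ is at most $t$ with probability at most $e^{\theta t}(\mathbb Ee^{-\theta X})^k$. By (3) and $\nu_{n,\infty}\ge1$, the expected number of the paths in question with exactly $k\le K$ edges is therefore at most

$$2d_ud_v\,q^ke^{\theta t}/\ell.$$

A longer path begins with a $K$-edge path from $u$ that avoids $\pi$ and has weight at most $t$. Summing the last bound over all endpoints, the expected number of these is at most $2d_uq^Ke^{\theta t}$. Add the bounds, using $\ell\ge n$ and $q^K\le1/n$. ∎

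## 3. Finding a path

Fix $X\in\{F,R\}$ and $0<\gamma<\lambda_X$. Since $\nu\,\mathbb Ee^{-\gamma X}>1$, we can fix an integer $M$ such that

$$
\nu_M\varphi>1,\qquad\text{where }\varphi:=\mathbb E[e^{-\gamma X};\,X\le M].
$$

Define the *toll*

$$\delta=\gamma^{-1}\log(\nu_{n,M}\,\varphi).$$

It depends on $n$ and converges to a positive limit. The *cost* of a $k$-edge path $\pi$ is

$$W(\pi)=X(\pi)+k\delta$$

if $\pi$ is $M$-thin and all its edges have $X_e\le M$. All other paths have infinite cost.

Under a new measure $\mathbb Q$, let $(F_i,R_i)_{i\ge1}$ be i.i.d., with density $e^{-\gamma X}\mathbf 1_{\{X\le M\}}/\varphi$ relative to the law of $(F,R)$. This measure does not depend on $n$.

Let $\mathcal A$ be a measurable property of finite sequences of weight pairs. Write $A_k$ for the event that $(F_i,R_i)_{i\le k}$ has this property, and suppose that

$$p:=\mathbb Q\Big(\bigcap_{k\ge1}A_k\Big)>0.$$

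**Proposition 2.** *There is a constant $C\ge1$, depending only on $\gamma$, $M$ and the laws of $D$ and $X$, for which the following holds. Fix $\varepsilon\in(0,1]$ and put $T=\gamma^{-1}\log(\varepsilon n)$. For $u\ne v$, call a path from $u$ to $v$ **good** if its cost is at most $T$ and its sequence of weights has property $\mathcal A$. For large $n$, the number $Z$ of good paths satisfies $\mathbb EZ\le C\varepsilon d_ud_v$ and*

$$
\mathbb P(Z>0)\ \ge\ \frac{\big(1-C\varepsilon(d_u+d_v)\big)_+^2}{1+C/(p\,\varepsilon\, d_ud_v)}-o(1).
$$

*Proof.* A path of cost at most $T$ has at most $T/\delta=O(\log n)$ edges, so the estimates of Section 2 apply to it.

**Step 1: first moments.** Put $S_k=X_1+\dots+X_k+k\delta$. The toll was chosen so that $1/\varphi=\nu_{n,M}e^{-\gamma\delta}$. Hence the density of the first $k$ pairs under $\mathbb Q$, relative to $k$ independent copies of $(F,R)$, is

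$$\nu_{n,M}^{\,k}\,e^{-\gamma S_k}\,\mathbf 1_{\{X_1,\dots,X_k\le M\}}.$$

Combining this with (3) gives, for $t\le T$,

$$
\begin{aligned}
&\mathbb E_\pi\,\#\{\text{paths from }u\text{ to }v\text{ avoiding }\pi,\text{ with cost}\le t\text{ and property }\mathcal A\}\\
&\qquad\le(1+o(1))\,\frac{d_ud_v}{\ell\,\nu_{n,M}}\ \mathbb E_{\mathbb Q}\sum_{k\ge1}e^{\gamma S_k}\mathbf 1_{\{S_k\le t\}}\mathbf 1_{A_k},
\end{aligned}
$$

with equality when $\pi=\varnothing$.

Under $\mathbb Q$, the steps of $S$ lie in $[\delta,M+\delta]$. So the sum is always at most $e^{\gamma t}/(1-e^{-\gamma\delta})$. If $t=T$ and all the $A_k$ occur, its last nonzero term is at least $e^{\gamma(T-M-\delta)}$. Since $e^{\gamma T}=\varepsilon n$, there is a constant $C_1$ such that

$$
p\,\varepsilon d_ud_v/C_1\le\mathbb EZ\le C_1\varepsilon d_ud_v. \tag{4}
$$

Dropping the requirement $\mathcal A$, the same upper bound gives, for any vertices $x\ne y$ and any $t\le T$,

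$$
\mathbb P_\pi(\text{some path from }x\text{ to }y\text{ avoiding }\pi\text{ has cost}\le t)\le C_1d_xd_y\,\frac{e^{\gamma t}}n. \tag{5}
$$

**Step 2: shortcuts are rare.** Let $\pi$ be a good path with vertices $v_0,\dots,v_k$. Put $s_i=W(\pi_i)$, with $s_0=0$. A *shortcut* of $\pi$ is a path that avoids $\pi$, joins $v_i$ to $v_j$ for some $i<j$ with $(i,j)\ne(0,k)$, and has cost at most $s_j-s_i$.

At least one of $v_i,v_j$ is interior to $\pi$, so $d_{v_i}d_{v_j}\le M^2(d_u+d_v)$. Every edge costs at least $\delta$, so

$$s_j-s_i\le T-i\delta-(k-j)\delta.$$

Summing (5) over $i$ and $k-j$ gives

$$
\mathbb P_\pi(\pi\text{ has a shortcut})\le\frac{C_1M^2\,\varepsilon(d_u+d_v)}{(1-e^{-\gamma\delta})^2}\le C\varepsilon(d_u+d_v)
$$

for a suitable constant $C\ge\max(C_1,1)$.

Let $Y$ count the good paths with no shortcut. Whether a potential path is present and good is decided by the information on which $\mathbb P_\pi$ conditions. Therefore

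$$
\mathbb EY\ge\big(1-C\varepsilon(d_u+d_v)\big)_+\,\mathbb EZ. \tag{6}
$$

**Step 3: the paths counted by $Y$ are edge-disjoint.** Suppose that distinct good paths $\pi,\sigma$ share an edge, with $W(\sigma)\le W(\pi)$. We show that $\pi$ has a shortcut.

Cut $\sigma$ at the vertices of $\pi$. Say that a piece joining $v_i$ to $v_j$ has *span* $|s_j-s_i|$. By the triangle inequality, the spans add up to at least $s_k=W(\pi)$. The costs of the pieces add up to $W(\sigma)\le W(\pi)$.

A piece that is an edge of $\pi$ has cost equal to its span. The other pieces avoid $\pi$, and there is at least one of them because $\sigma\ne\pi$. So one of them has cost at most its span. This piece does not join $u$ to $v$, since it would then be all of $\sigma$, which shares an edge with $\pi$. It is therefore a shortcut.

**Step 4: second moment.** Take two potential paths with no common edge. By (2) and the independence of their weights, the probability that both are present and good is at most $1+o(1)$ times the product of the two individual probabilities. Step 3 now gives

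$$\mathbb EY^2\le\mathbb EZ+(1+o(1))(\mathbb EZ)^2.$$

By Cauchy–Schwarz, $\mathbb P(Z>0)\ge\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$. Inserting (6) and (4) finishes the proof. ∎

## 4. Proof of part (a)

Choose $\lambda_R<\theta<\gamma<\lambda_F$, and use Section 3 with $X=F$. Let $\mathcal A$ be the property that the fake news stays ahead along the sequence:

$$F_1+\dots+F_j<R_1+\dots+R_j\quad\text{for every index }j\ge1\text{ of the sequence}.$$

**Staying ahead along the path.** Since $1/\varphi<\nu_M\le\nu$ and $\gamma>\lambda_R$,

$$
\rho:=\mathbb E_{\mathbb Q}\,e^{\gamma(F_1-R_1)}=\frac{\mathbb E[e^{-\gamma R};\,F\le M]}{\varphi}\le\nu\,\mathbb Ee^{-\gamma R}<1 .
$$

Thus $L_k=\prod_{i\le k}e^{\gamma(F_i-R_i)}$, $k\ge1$, is a nonnegative $\mathbb Q$-supermartingale. The maximal inequality gives

$$\mathbb Q(L_k\ge1\text{ for some }k\ge1)\le\mathbb E_{\mathbb Q}L_1=\rho.$$

Hence $p\ge1-\rho>0$.

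Take $\varepsilon=1/(4CM)$, and let $u\ne v$ be any vertices of degree at most $M$. Proposition 2 gives $\mathbb EZ=O(1)$ and $\mathbb P(Z>0)\ge c$ for large $n$, where $c>0$ does not depend on $n,u,v$.

**No overtaking from outside.** A *bypass* of a good path $\pi$ is a path that avoids $\pi$, joins two distinct vertices of $\pi$, and has $R$-weight at most $T$. The path $\pi$ has $O(\log n)$ vertices, all of degree at most $M$. Lemma 1, applied to $R$, gives

$$
\mathbb P_\pi(\pi\text{ has a bypass})=O\big((\log n)^2\,n^{\theta/\gamma-1}\big)=o(1).
$$

So the expected number of good paths with a bypass is $o(1)\,\mathbb EZ=o(1)$. With probability at least $c-o(1)$, there is therefore a good path $\pi$ from $u$ to $v$ with no bypass.

Let $v_j$, $j\ge1$, be a vertex of this path. Property $\mathcal A$ gives $R(\pi_j)>F(\pi_j)$. Any other path $\sigma$ from $u$ to $v_j$, when cut at the vertices of $\pi$, has a piece that avoids $\pi$. That piece is not a bypass, so $R(\sigma)>T\ge F(\pi_j)$. Hence

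$$\operatorname{dist}_R(u,v_j)>F(\pi_j)\quad\text{for all }j\ge1.$$

By (1), $v$ is exposed when the source is $u$.

**Conclusion.** The fraction of vertices of degree at most $M$ tends to $\mathbb P(D\le M)$, which is positive because $\nu_M>0$. Averaging over the source and summing over $v$ gives $\mathbb EN\ge2\eta n$ for some $\eta>0$ and all large $n$. Since $N\le n$, it follows that $\mathbb P(N\ge\eta n)\ge\eta$. ∎

## 5. Proof of part (b)

Let $V$ be a uniform vertex, independent of everything else. We need the correction to reach $V$ quickly with probability close to one. Proposition 2 gives this when both endpoints have large degree. We arrange that by contracting small neighbourhoods of $U$ and $V$.

**Lemma 3.** *If $a>1/\lambda_R$, then $\mathbb P\big(a\log n<\operatorname{dist}_R(U,V)<\infty\big)\to0$.*

*Proof.* Choose $\gamma\in(1/a,\lambda_R)$, and use Section 3 with $X=R$ and the trivial property $\mathcal A$, so that $p=1$. Fix an integer $r\ge1$.

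Start with the clusters $\{U\}$ and $\{V\}$, and grow each for $r$ steps without looking at the weights. A step takes an unpaired half-edge of the cluster, reveals its partner, and adds the partner's vertex to the cluster. Stop if a cluster runs out of unpaired half-edges.

By (D), $\max_wd_w=O(\sqrt n)$. So with probability $1-o(1)$, we have $U\ne V$ and every step finds a vertex belonging to neither cluster. On this event, a cluster that runs out of half-edges is a whole component, and then $\operatorname{dist}_R(U,V)=\infty$. If neither runs out, the cluster of $U$ ends with

$$d_U+\sum_{i=1}^r(\xi_i-2)$$

unpaired half-edges, where the $\xi_i$ are the degrees of the added vertices. The analogous formula holds for $V$.

Each partner is uniform among all but $O(r)$ of the half-edges. The partners can therefore be coupled to agree, with probability $1-o(1)$, with independent uniform half-edges. The degree at a uniform half-edge converges in law to the size-biased version $D^*$ of $D$, and

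$$\kappa:=\mathbb ED^*-2=\nu-1>0.$$

Apply the weak law of large numbers to copies of $D^*$, and recall that $d_U,d_V$ are tight. We obtain numbers $\beta_r\to0$ such that, outside an event of probability at most $\beta_r+o(1)$, one of the following holds:

1. $\operatorname{dist}_R(U,V)=\infty$.
2. The clusters are disjoint trees with $r$ edges each, and each has between $\kappa r/2$ and $2\kappa r$ unpaired half-edges.

Condition on an outcome of the exploration of the second kind. Replace each cluster by one vertex carrying its unpaired half-edges, and call the new vertices $u$ and $v$. The unrevealed edges form a weighted configuration model on $n-2r$ vertices. Only $O(r)$ vertices, each of degree $O(r)$, have been removed or added. So (D) still holds with the same $D$, whichever outcome is selected for each $n$. Selecting the least favourable one shows that the next estimate is uniform over outcomes.

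Apply Proposition 2 with $\varepsilon=r^{-3/2}$. Both $\varepsilon(d_u+d_v)$ and $1/(\varepsilon d_ud_v)$ are $O(r^{-1/2})$, and $C$ does not depend on $r$. With conditional probability at least $1-O(r^{-1/2})-o(1)$, the two clusters are therefore joined by a path of $R$-weight at most $\gamma^{-1}\log n$.

The total $R$-weight of the two trees is a sum of $2r$ independent copies of $R$. It is at most $(a-1/\gamma)\log n$ with probability $1-o(1)$. When both events occur, $\operatorname{dist}_R(U,V)\le a\log n$. Thus

$$
\limsup_{n\to\infty}\mathbb P\big(a\log n<\operatorname{dist}_R(U,V)<\infty\big)\le\beta_r+O(r^{-1/2}).
$$

Let $r\to\infty$. ∎

Now suppose $\lambda_F<\lambda_R$, and choose $\theta$ and $a$ with $\lambda_F<\theta<1/a<\lambda_R$. If $V$ is exposed, then (1) gives

$$\operatorname{dist}_F(U,V)\le\Delta+\operatorname{dist}_R(U,V)<\infty.$$

Consequently,

$$
\frac{\mathbb EN}{n}\le\mathbb P\big(\operatorname{dist}_F(U,V)\le\Delta+a\log n\big)+\mathbb P\big(a\log n<\operatorname{dist}_R(U,V)<\infty\big).
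$$

By Lemma 1 with $X=F$ and $\pi=\varnothing$, the first term is at most

$$\frac1n+C_0\Big(\frac\ell n\Big)^2e^{\theta\Delta}\,n^{a\theta-1}=o(1).$$

The second term is $o(1)$ by Lemma 3. Hence $\mathbb EN=o(n)$, and Markov's inequality gives $\mathbb P(N\ge\eta n)\to0$ for every $\eta>0$. This completes the proof of the theorem. ∎
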